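\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\rip}[3]{\mathrm{RIP}_{#1,#2,#3}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal restricted isometries in $\ell_p$]{Graded expanders and optimal restricted isometries in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adjacency matrices of unbalanced expanders preserve the $\ell_p$ norms of all $k$-sparse vectors in $\R^n$ when $p\le 1+1/\log n$, by a theorem of Berinde, Gilbert, Indyk, Karloff and Strauss. For larger $p\ne2$, the number of rows needed for this Restricted Isometry Property (RIP-$p$) was known at best up to logarithmic factors.

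We determine this number up to a constant factor, for every $p\neq 2$, every fixed distortion and all $2\le k\le n/2$. For fixed $p>1$ and $n\ge k^{\max(2,p)}$ it is $\Theta(k^p\log n/\log k)$, which improves both the upper and the lower bounds of Allen-Zhu, Gelashvili and Razenshteyn. The optimum is attained by sparse binary matrices coming from a graded form of expansion.

The bounds are uniform as $p\to1$, and show how far above $1$ the exponent can go with $O(k\log(n/k))$ rows. In a wide range they are also tight in the distortion $1+\delta$. In particular, RIP-$1$ requires $\Omega(\min\{n,\delta^{-2}k\log(n/k)\})$ rows whenever $k\ge\log(1/\delta)$.
\end{abstract}

\maketitle

\section{Introduction}

A linear sketch replaces a signal $x\in\R^n$ by $\Phi x$, where $\Phi$ is an $m\times n$ matrix and $m\ll n$. Two parameters govern its cost. The number of rows is the length of the sketch, and the number of non-zero entries in a column is the time needed to process a change in one coordinate of $x$.

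If sparse signals are to be recovered from noisy sketches, then $\Phi$ must roughly preserve their norms. We say that $\Phi$ satisfies $\rip{p}{k}{\delta}$ if
\[
\|x\|_p\le\|\Phi x\|_p\le(1+\delta)\|x\|_p\qquad\text{for every $k$-sparse }x\in\R^n,
\]
and we write $m_p(n,k,\delta)$ for the least number of rows of such a matrix. The relation between this property and recovery under $\ell_p$-bounded noise is worked out in~\cite{AGR}. For $p=2$, dense Gaussian matrices with $O(\delta^{-2}k\log(n/k))$ rows have the property~\cite{CT}. For other exponents the best known matrices are sparse.

{\bf Constructions.} Berinde, Gilbert, Indyk, Karloff and Strauss~\cite[Theorem 1]{BGIKS} proved that the scaled adjacency matrix of a $(k,\eps)$-unbalanced expander satisfies $\rip{p}{k}{O(\eps)}$ for $1\le p\le1+1/\log n$. This gives $O(\delta^{-2}k\log(n/k))$ rows in that range. Allen-Zhu, Gelashvili and Razenshteyn~\cite{AGR} analyzed random binary matrices for all $p$. For fixed $\delta$ they obtained $O(k^p\log n)$ rows when $1<p<2$, and $O(k^p\log^{p-1}n)$ rows when $p\ge2$. Guruswami, Manohar and Mosheiff~\cite{GMM1} treated $k=\Omega(n)$ and $p<2$, using expanders of bounded right degree.

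{\bf Lower bounds.} A packing argument gives $m=\Omega(k\log(n/k))$; see~\cite{DIPW,IR}. For fixed $p\ne2$ and $n$ large in terms of $k$, it is shown in~\cite{AGR} that $m=\Omega(k^p)$. It is also known that RIP-$p$ matrices must be sparse in an approximate sense, by~\cite{IR} for $p=1$ and by~\cite{GMM2} for $p\ne2$ and $k=\Omega(n)$. Figure~\ref{f:table} compares the known bounds with ours.

\begin{figure}[ht]
{\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
Paper & Exponent & Rows & Column sparsity & Lower bound on rows\\
\hline
\cite{BGIKS} & $p\le1+\frac{O(1)}{\log n}$ & $k\log(n/k)$ & $\log(n/k)$ & $k\log(n/k)$ (packing)\\[3pt]
\cite{AGR} & fixed $1<p<2$ & $k^p\log n$ & $k^{p-1}\log n$ & $k^p$\\[3pt]
\cite{AGR} & fixed $p>2$ & $k^p\log^{p-1}n$ & $k^{p-1}\log^{p-1}n$ & $k^p$\\[3pt]
\hline
This paper & $p\le1+\frac{\log\log k+O(1)}{\log k}$ & $k\log(n/k)$ & $\log(n/k)$ & range of $p$ is sharp\\[3pt]
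This paper & fixed $p>1$, $p\ne2$ & $k^p\log n/\log k$ & $k^{p-1}\log n/\log k$ & $k^p\log n/\log k$\\[3pt]
\hline
\end{tabular}}
\caption{Bounds up to constant factors, for fixed $\delta$ and $n$ at least a sufficiently large power of $k$.}
\label{f:table}
\end{figure}

\subsection{Our results}

Fix a constant $P\ge2$. Throughout the paper
\[
2\le k\le n/2,\qquad 1\le p\le P,\qquad 0<\delta\le P .
\]
The positive constants $c,C$, and those implicit in $O$, $\Omega$, $\Theta$ and $\asymp$, depend only on $P$ unless we say that further parameters are fixed. In particular, $p$ may vary with $n$ and $k$. Logarithms are natural. Put
\[
K=\min\{k,\,n/k\},\qquad \Lambda=\log\frac nk+K^{p-1}\,\frac{\log n}{\log k}.
\]
Our first result extends the construction of~\cite{BGIKS} to all exponents.

\begin{thm}\label{t:upper}
There is a binary $m\times n$ matrix with $m=O(k\Lambda/\delta^2)$ rows and $d=O(\Lambda/\delta)$ ones in each column which, for every $p'\in[1,p]$, satisfies $\rip{p'}{k}{\delta}$ after scaling.
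\end{thm}

The proof, in Section~\ref{s:upper}, uses a notion of expansion that grades collisions by their multiplicity and by the size of the set in whose neighborhood they occur.\footnote{For $p=2$, fixed $\delta$ and $n\ge k^2$, Theorem~\ref{t:upper} gives binary matrices with $O(k^2\log n/\log k)$ rows. A lower bound $\Omega(k^2\log(n/k))$ is sometimes quoted for such matrices, but it cannot hold for all $n$ and $k$: the matrices of~\cite{DeV} already have $O(k^2)$ rows when $n=k^3$.}
In Sections~\ref{s:lower} and~\ref{s:delta} we prove a converse, valid for arbitrary real matrices.

\begin{thm}\label{t:lower}
Suppose that $|p-2|\ge1/P$, and let $Q=k+k/\delta$. Then
\[
m_p(n,k,\delta)\ge c\min\left\{n,\ \frac{k}{\delta^2}\left(\frac{\log(n/k)}{1+(\log Q)/k}+\min\Big\{k,\frac{\delta n}{k}\Big\}^{p-1}\frac{\log n}{\log Q}\right)\right\}.
\]
\end{thm}

The two theorems match for every fixed distortion, and in a wide range when $\delta\to0$.

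\begin{cor}\label{c:tight}
Suppose that $|p-2|\ge1/P$. Then
\[
m_p(n,k,\delta)=\Theta\big(\min\{n,\ k\Lambda/\delta^2\}\big)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\delta\ge1/P$;
\item[(b)] $\delta\ge k^{-P}$, and either $p>2$ or $n\ge k^2/\delta$;
\item[(c)] $p=1$ and $\delta\ge e^{-Pk}$.
\end{enumerate}
\end{cor}

For example, fix $\delta$ and $p\in(1,2)$. The optimal number of rows is then $\Theta(k^p\log n/\log k)$ for $k\le\sqrt n$, and $\Theta(k^{2-p}n^{p-1})$ for $k\ge\sqrt n$. No logarithmic factor is needed when $n$ is polynomial in $k$. Case (c) shows that the factor $\delta^{-2}$ in the RIP-$1$ construction of~\cite{BGIKS} cannot be improved, even with signs and real weights. We also obtain the sharp form of the condition $p\le1+1/\log n$.

\begin{cor}\label{c:threshold}
Let $\delta$ be fixed and $1\le p\le3/2$. Then $m_p(n,k,\delta)=O(k\log(n/k))$ if and only if
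\[
p\le1+\frac{\log\log K+O(1)}{\log K}.
\]
\end{cor}

Finally, Proposition~\ref{p:sparsity} shows that the column sparsity in Theorem~\ref{t:upper} is optimal among matrices with a comparable number of rows. This holds for fixed $p>1$, $p\ne2$, when $k$ is large, $\delta\ge k^{-P}$, and $n$ is at least a large power of $k$.

\section{Graded expanders and RIP matrices}\label{s:upper}

\subsection{Graded expanders}

Let $G=(A,B,E)$ be a simple bipartite graph with $|A|=n$, $|B|=m$ and left degree $d$. For $X\subset A$, let $N(X)$ be its neighborhood, and let $\deg_X(j)$ be the number of neighbors of $j\in B$ in $X$. For $Y\subset X$, the number of collisions of $X$ within the neighborhood of $Y$ is
\[
\col(Y,X)=\sum_{j\in N(Y)}(\deg_X(j)-1).
\]
Thus $\col(X,X)=d|X|-|N(X)|$, and $G$ is a $(k,\eps)$-unbalanced expander when $\col(X,X)\le\eps d|X|$ for all $|X|\le k$.

\begin{defn}
Let $p,K\ge1$ and $\theta=1-1/p^2$. Put $g(0)=g(1)=0$, and $g(L)=L\min\{L^2,K\}^{p-1}$ for $L\ge2$. We call $G$ a \emph{$(k,\eps,p,K)$-graded expander} if the following hold for every $X\subset A$ with $1\le|X|\le k$:
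\begin{enumerate}
\item[(G1)] $\col(Y,X)\le\eps d\,\big(|X|^{1-\theta}|Y|^\theta+K^{1-p}|X|\big)$ for all non-empty $Y\subset X$;
\item[(G2)] $\sum_{j\in B}g(\deg_X(j))\le\eps d|X|$;
\item[(G3)] $\deg_X(j)\le K$ for all $j\in B$, and $\col(\{i\},X)\le2\eps dK$ for all $i\in X$.
\end{enumerate}
\end{defn}

These conditions become weaker when $p$ decreases. Also, a $(k,\eps)$-unbalanced expander is a $(k,2\eps k^{p-1},p,k)$-graded expander, since $\col(Y,X)\le\col(X,X)$ and $g(L)\le2k^{p-1}(L-1)$. Random graphs do much better than this general implication.

\begin{prop}\label{p:random}
Let $K=\min\{k,n/k\}$ and $0<\eps\le1/2$. There is a $(k,\eps,p,K)$-graded expander with $d=O(\Lambda/\eps)$ and $m=O(kd/\eps)$.
\end{prop}

\begin{proof}
Put $\ell=\log(en/k)$ and $W=1+K^{p-1}/\log(eK)$. Then $K^{p-1}\le\ell W=O(\Lambda)$. The function $(p-1)h-\log(1+h)$ is convex, so its maximum over $0\le h\le\log K$ is attained at an endpoint. It follows that
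\begin{equation}\label{e:convex}
\min\{w,K\}^{p-1}\le W\log(ew)\qquad\text{for all }w\ge1.
\end{equation}
Let $C_*$ be a large constant, and set
\[
d=\lceil C_*\ell W/\eps\rceil,\qquad q=\lceil C_*k/\eps\rceil,\qquad \lambda=\eps d\ge C_*\ell W .
\]
The right side consists of $d$ blocks of $q$ vertices. Each left vertex chooses one uniformly random neighbor in each block, all choices being independent. Fix $X$ with $1\le|X|=s\le k$, and write $u=\log(k/s)$.

\begin{claim}
For a fixed non-empty $Y\subset X$, (G1) fails with probability at most $e^{-4s(\ell+u)}$.
\end{claim}

\begin{proof}
Write $|Y|=se^{-h}$ and $r=\lambda(e^{-\theta h}+K^{1-p})$, so that (G1) reads $\col(Y,X)\le sr$. Expose the $sd$ edges of $X$ one at a time, starting with those of $Y$. The quantity $\col(Y,X)$ counts the edges whose right endpoint was already hit by an earlier edge of $Y$. Each edge does this with conditional probability at most $|Y|/q$. So $\col(Y,X)$ is stochastically dominated by a binomial variable with mean $\nu=sd|Y|/q\le s\lambda e^{-h-u}/C_*$. For $C_*\ge e^2$, the Chernoff bound gives
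\[
\Pr[\col(Y,X)>sr]\le\Big(\frac{e\nu}{sr}\Big)^{sr}\le\exp\big(-sr(1+u+h/p^2)\big).
\]
We have $r\ge\lambda K^{1-p}\ge C_*$. Since $\theta\le2(p-1)$, inequality~\eqref{e:convex} also gives
\[
r\ge\frac{\lambda}{\min\{e^{2h},K\}^{p-1}}\ge\frac{C_*\ell}{1+2h}.
\]
Hence $r(1+u+h/p^2)\ge C_*u+C_*\ell/(2P^2)\ge4(\ell+u)$ when $C_*\ge8P^2$.
\end{proof}

\begin{claim}
Condition (G2) fails with probability at most $e^{-4s(\ell+u)}$.
\end{claim}

\begin{proof}
Let $Z=\sum_jg(\deg_X(j))$, $\beta=8(\ell+u)/\lambda$ and $\mu=s/q\le\eps e^{-u}/C_*$. We have both $g(L)/L\le W\log(eL^2)$ and $g(L)/L\le\ell W$. Therefore, for $C_*\ge32$ and $L\ge2$,
\begin{equation}\label{e:beta}
\beta g(L)\le\tfrac L4\big(\log(eL^2)+u\big).
\end{equation}
For a set $T\subset B$ and prescribed values $L_j$, the probability that $\deg_X(j)=L_j$ for all $j\in T$ is at most $\prod_{j\in T}\binom{s}{L_j}q^{-L_j}\le\prod_{j\in T}\mu^{L_j}/L_j!$. Expanding the product $e^{\beta Z}=\prod_j\big(1+(e^{\beta g(\deg_X(j))}-1)\big)$ gives
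\[
\E e^{\beta Z}\le\Big(1+\sum_{L\ge2}(e^{\beta g(L)}-1)\frac{\mu^L}{L!}\Big)^{dq}.
\]
By $e^x-1\le xe^x$, \eqref{e:beta} and $\mu e^{u/4}\le1$, the inner sum is at most $A_P\beta\mu^2e^{u/2}$, where
\[
A_P=\sum_{L\ge2}\frac{L^{2P}(eL^2)^{L/4}}{L!}<\infty .
\]
Moreover $dq\mu^2e^{u/2}\le\lambda s/C_*$. For $C_*\ge2A_P$, Markov's inequality yields
$\Pr[Z>\lambda s]\le e^{-\beta\lambda s/2}=e^{-4s(\ell+u)}$.
\end{proof}

There are at most $2^s(en/s)^s\le e^{2s(\ell+u)}$ pairs $Y\subset X$ with $|X|=s$. So (G1) and (G2) hold for all sets, except with probability at most $2\sum_{s\ge1}e^{-2s}<1/2$. Fix such a graph.

If $K=k$, then (G3) follows from (G1) and $|X|\le k$. If $K=n/k$, let $R=\lceil\eps K\rceil\le K$. Split each right vertex into as few vertices of degree at most $R$ as possible, dividing its edges among them. This adds at most $nd/R\le kd/\eps$ vertices. It does not increase any $\col(Y,X)$, and it does not increase the sum in (G2), because $g(L)/L$ is non-decreasing. Afterwards $\deg_X(j)\le K$ and $\col(\{i\},X)\le d(R-1)\le\eps dK$, so (G3) holds.
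\end{proof}

\subsection{From graded expansion to RIP}

As in~\cite{BGIKS}, we regard the largest coordinate entering a row as signal and the others as error. Lemma~\ref{l:rest} below is a weighted version of the H\"older estimate in~\cite{AGR}. Lemma~\ref{l:cross} bounds the interaction of signal and error, and is what keeps the distortion linear in $\eps$.

\begin{thm}\label{t:graded}
Let $\Phi$ be the adjacency matrix of a $(k,\eps,p,K)$-graded expander. For every $k$-sparse $x$,
\[
\Big|\,\|\Phi x\|_p^p-d\|x\|_p^p\,\Big|\le C\eps d\,\|x\|_p^p .
\]
\end{thm}

For an ordinary $(k,\eps)$-unbalanced expander the relative error is thus $O(\eps k^{p-1})$. This contains Theorem~1 of~\cite{BGIKS}.

\begin{proof}
Assume $\|x\|_p=1$ and let $\lambda=\eps d$. For $v\ge0$ put $X_v=\{i:|x_i|>v\}$, so that $\int_0^\infty|X_v|\,pv^{p-1}dv=1$. For each $j\in B$, list the non-zero values $|x_i|$ at the neighbors of $j$ as $a_{j,1}\ge a_{j,2}\ge\cdots$. There are at most $K$ of them. Write $a_j=a_{j,1}$, with $a_j=0$ if the list is empty, and $b_j=\sum_{\rho\ge2}a_{j,\rho}$.

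\begin{lemma}\label{l:rest}
We have $\sum_j\sum_{\rho\ge2}a_{j,\rho}^p\le\lambda$ and $\sum_jb_j^p\le2^{p-1}\lambda$.
\end{lemma}

\begin{proof}
We have $a_{j,\rho}>v$ exactly when $\rho\le\deg_{X_v}(j)$. So, by (G2),
\[
\sum_j\sum_{\rho\ge2}\min\{\rho^2,K\}^{p-1}a_{j,\rho}^p\le\int_0^\infty\sum_jg(\deg_{X_v}(j))\,pv^{p-1}dv\le\lambda .
\]
This gives the first bound. Since $\sum_{2\le\rho\le K}1/\min\{\rho^2,K\}\le2$, H\"older's inequality gives $b_j^p\le2^{p-1}\sum_{\rho\ge2}\min\{\rho^2,K\}^{p-1}a_{j,\rho}^p$, and the second bound follows.
\end{proof}

\begin{lemma}\label{l:cross}
We have $\sum_ja_j^{p-1}b_j\le(p+4)\lambda$.
\end{lemma}

\begin{proof}
The sum consists of the terms $a_j^{p-1}a_{j,\rho}$ with $\rho\ge2$. By (G3), those with $a_{j,\rho}\le a_j/K$ add up to at most
\[
\frac1K\sum_{i\in X_0}|x_i|^p\col(\{i\},X_0)\le2\lambda .
\]
For the other terms we use the following identity, valid when $1\le a/b\le K$:
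\[
a^{p-1}b=b^p+(p-1)\int_1^Kw^{p-2}\,b^p\,\mathbf 1[a>wb]\,dw .
\]
Note that $b^p\mathbf 1[a>wb]\le\int_0^\infty\mathbf 1[b>v,\ a>wv]\,pv^{p-1}dv$. For $w\ge1$, the number of pairs $(j,\rho)$ with $\rho\ge2$, $a_{j,\rho}>v$ and $a_j>wv$ equals $\col(X_{wv},X_v)$. Since $\int_0^\infty|X_{wv}|\,pv^{p-1}dv=w^{-p}$, condition (G1) and H\"older's inequality give
\[
\int_0^\infty\col(X_{wv},X_v)\,pv^{p-1}dv\le\lambda\,(w^{-p\theta}+K^{1-p}).
\]
Now $p\theta=p-1/p$. Using Lemma~\ref{l:rest} for the terms $b^p$, the remaining part of the sum is at most
\[
\lambda+\lambda(p-1)\int_1^K\big(w^{1/p-2}+K^{1-p}w^{p-2}\big)\,dw\le\lambda+\lambda(p+1).\qedhere
\]
\end{proof}

The number $|(\Phi x)_j|$ differs from $a_j$ by at most $b_j$. Hence
\[
\Big|\,|(\Phi x)_j|^p-a_j^p\,\Big|\le p(a_j+b_j)^{p-1}b_j\le p2^{p-1}\big(a_j^{p-1}b_j+b_j^p\big).
\]
By the two lemmas, these errors sum to at most $C\lambda$. Finally, $\sum_ja_j^p=d-\sum_j\sum_{\rho\ge2}a_{j,\rho}^p$ lies in $[d-\lambda,d]$.
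\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Take the graph of Proposition~\ref{p:random} with $\eps=c\delta$, for a small constant $c$. It is a $(k,\eps,p',K)$-graded expander for every $p'\in[1,p]$. Apply Theorem~\ref{t:graded} and divide the matrix by $(d(1-C\eps))^{1/p'}$.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section and the next, $|p-2|\ge1/P$ and $\Phi$ is a real $m\times n$ matrix satisfying $\rip pk\delta$. Set
\[
\eta=(1+\delta)^p-1,\qquad \eps=\frac{\eta}{|2^{p/2}-2|},\qquad h=\lfloor k/2\rfloor\ge k/3 .
\]
Then $\eps\asymp\eta\asymp\delta$. The \emph{weight} of an entry is $w_{ji}=|\Phi_{ji}|^p$. Each column has total weight between $1$ and $1+\eta$. We write $w_j(1)\ge w_j(2)\ge\cdots$ for the weights in row $j$, padded with zeros.

We first recall the standard packing bound
\begin{equation}\label{e:packing}
m\ge\max\{k,\ ck\log(n/k)\}.
\end{equation}
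Any $k$ columns are linearly independent, so $m\ge k$. This settles the case $n<4k$. In general, there are at least $(n/4h)^{h/2}$ subsets of $[n]$ of size $h$ whose pairwise intersections have size less than $h/2$~\cite[Lemma 10.12]{FR}. The images of their indicator vectors are $h^{1/p}$-separated and have norm at most $(1+\delta)h^{1/p}$. Comparing volumes gives $(n/4h)^{h/2}\le(3+2\delta)^m$, which proves~\eqref{e:packing} for $n\ge4k$.

\subsection{RIP implies small overlap}

The \emph{overlap} of vectors $y^1,\dots,y^s\in\R^m$ is
\[
\ov(y^1,\dots,y^s)=\sum_{j=1}^m\Big(\sum_l|y^l_j|^p-\max_l|y^l_j|^p\Big).
\]
For $p=1$ and individual columns, the next lemma is due to Indyk and Razenshteyn~\cite{IR}, who extended Theorem~2 of~\cite{BGIKS} to real matrices. It is a form of the classical fact that almost isometric copies of the $\ell_p$ basis in $L_p$ are almost disjointly supported~\cite{Dor}.

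\begin{lemma}\label{l:overlap}
If $x^1,\dots,x^s$ have disjoint supports of total size at most $k$, then
\[
\ov(\Phi x^1,\dots,\Phi x^s)\le\eps\sum_l\|x^l\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $\sigma_l$ be independent random signs, and let $a_1\ge\dots\ge a_s\ge0$. For $p<2$,
\[
\E\Big|\sum_l\sigma_la_l\Big|^p\le\Big(\sum_la_l^2\Big)^{p/2}\le\sum_la_l^p+(2^{p/2}-2)\sum_{l\ge2}a_l^p .
\]
The first inequality is Jensen's. The second holds because, by concavity, $(V+a^2)^{p/2}-V^{p/2}\le(2^{p/2}-1)a^p$ whenever $V\ge a^2$. For $p>2$ both inequalities are reversed. Applying this in each row to $y^l=\Phi x^l$, we get
\[
|2^{p/2}-2|\cdot\ov(y^1,\dots,y^s)\le\Big|\,\E\Big\|\sum_l\sigma_ly^l\Big\|_p^p-\sum_l\|y^l\|_p^p\,\Big| .
\]
Both terms on the right lie between $\sum_l\|x^l\|_p^p$ and $(1+\eta)\sum_l\|x^l\|_p^p$.
\end{proof}

Next we show that a constant fraction of the weight lies on few entries. For $p=1$, the sparsification in~\cite{IR} keeps $O(n/k)$ entries per row, and we need to gain a factor $\eps$ over this. For large distortion we compare the $\ell_2$ and $\ell_p$ norms of the rows, as in~\cite{AGR,GMM2}.

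\begin{lemma}\label{l:core}
Let $R=\lceil C_0\eps n/k\rceil$, where $C_0\ge8$ is a sufficiently large constant. Then $\sum_j\sum_{\rho\le R}w_j(\rho)\ge n/4$.
\end{lemma}

\begin{proof}
We may assume $R<n$. Write $\Phi=\Phi'+\Phi''$, where $\Phi'$ keeps the $R$ heaviest entries of each row. Let $S$ be a uniformly random set of $k$ columns, and let $x$ have independent random signs on $S$ and zeros elsewhere.

{\bf The case $\eps\le1/4$.} Consider an entry $(j,i)$ that is not kept. Given $i\in S$, the set $S$ contains one of the kept positions of row $j$ with probability at least $1-e^{-Rk/(2n)}\ge1-e^{-4\eps}\ge2\eps$. When this happens, $w_{ji}$ is counted in the overlap of the columns in $S$, which is at most $\eps k$. So the total weight $T$ of $\Phi''$ satisfies $(k/n)\cdot2\eps T\le\eps k$. That is, $T\le n/2$.

{\bf The case $\eps>1/4$, $p>2$.} Let $V_j=\sum_i\Phi_{ji}^2$. By Jensen's inequality, $\sum_j(kV_j/n)^{p/2}\le\E\|\Phi x\|_p^p\le(1+\eta)k$. The entries in row $j$ of $\Phi''$ have squares at most $V_j/R$. Since $Rk/n\ge C_0/4$,
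\[
T\le\sum_jV_j(V_j/R)^{p/2-1}\le(1+\eta)\,n\,(Rk/n)^{1-p/2}\le n/2 .
\]

{\bf The case $\eps>1/4$, $p<2$.} Let $M_j=\sum_iw_{ji}$. The entries in row $j$ of $\Phi''$ have weight at most $M_j/R$, so their squares sum to at most $M_j^{2/p}R^{1-2/p}$. By Jensen's inequality,
\[
\E\|\Phi''x\|_p^p\le\sum_j(k/n)^{p/2}R^{p/2-1}M_j\le(1+\eta)\,k\,(Rk/n)^{p/2-1}\le2^{-p}k .
\]
As $\|\Phi x\|_p^p\ge k$, Minkowski's inequality gives $\E\|\Phi'x\|_p^p\ge2^{-p}k\ge k/4$. On the other hand, $\E|\sum\sigma_la_l|^p\le\sum|a_l|^p$ for $p<2$, so $\E\|\Phi'x\|_p^p$ is at most $k/n$ times the weight of $\Phi'$.
\end{proof}

\subsection{Columns aligned on one row}

\begin{lemma}\label{l:onerow}
There is a constant $\gamma_0>0$ such that if $m<\gamma_0n$, then $\eps n/k\ge1$ and
\[
m\ge c\,\frac{k}{\eps^2}\min\Big\{k,\frac{\eps n}k\Big\}^{p-1}.
\]
\end{lemma}

\begin{proof}
Fix a row $j$ and $2\le\rho\le k$. Divide the positions of its $\rho$ heaviest entries into two groups of size at least $\rho/3$. Apply Lemma~\ref{l:overlap} to the two $\pm1$ vectors on these groups that match the signs in row $j$. This gives $(\rho/3)^pw_j(\rho)\le\eps\rho$. Thus $w_j(\rho)\le C\eps\min\{\rho,k\}^{1-p}$ for all $\rho\ge2$, while $w_j(1)\le1+\eta$.

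Since $|p-2|\ge1/P$, we have $\sum_{\rho\le R}\rho^{1-p}\le C(1+R^{2-p})$. Lemma~\ref{l:core} now yields
\[
n\le Cm\big(1+\eps R\min\{R,k\}^{1-p}\big).
\]
If $\eps n/k<1$, then $R=O(1)$ and $n=O(m)$, which is excluded for small $\gamma_0$. So $R\asymp\eps n/k$. For small $\gamma_0$ the term $Cm$ is at most $n/2$, and the bound follows.
\end{proof}

Suppose that $m<\gamma_0n$, and set
\begin{equation}\label{e:tau}
\tau=\frac{n}{8mR}\asymp\frac{k}{\eps m}.
\end{equation}
Call a column \emph{solid} if its entries of weight at least $\tau$ have total weight at least $1/16$. Among the at most $mR$ entries counted in Lemma~\ref{l:core}, those lighter than $\tau$ weigh at most $n/8$ in total. So the entries of weight at least $\tau$ weigh at least $n/8$, of which at most $n/16$ lies in columns that are not solid. Therefore
\begin{equation}\label{e:solid}
\text{at least }\frac{n}{16(1+\eta)}\text{ columns are solid.}
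\end{equation}

\subsection{Columns aligned on many rows}

When $n$ is large, we can find $k$ columns that nearly agree on many of their largest entries. Pigeonhole arguments of this type were used by Nelson and Nguyen~\cite{NN} to bound the column sparsity of RIP-$2$ matrices. Recall that $Q=k+k/\delta$.

\begin{lemma}\label{l:pigeon}
Let $C_1$ be a sufficiently large constant. Suppose that $n\ge Q^{C_1}$ and $m\le Q^{3P}\log n$, and let $t=\lfloor\log n/(C_1\log Q)\rfloor$. Then, in all but at most $\sqrt n$ columns, the $t$ heaviest entries have total weight at most $C\eps k^{1-p}$.
\end{lemma}

\begin{proof}
By~\eqref{e:packing} we have $m\ge c\log n$, so $1\le t\le m$. Associate with each column the set $T$ of positions of its $t$ heaviest entries, and its restriction $v\in\R^T$. Then $t/m\le\|v\|_p\le1+\delta$. By the volume bound for nets, the ball of radius $1+\delta$ in $\ell_p^T$ can be partitioned into at most $(Cm/t)^t$ cells of diameter at most $t/(4m)$. Classify the columns by $T$ and by the cell containing $v$. There are at most $(Cm/t)^{2t}$ classes.

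Consider a column with restriction $v$, whose class has at least $k$ members. Let $y,y'\in\R^T$ be the sums of the restrictions over two disjoint groups of $h$ members. Both are within distance $h\|v\|_p/4$ of $hv$. Coordinatewise,
\[
h|v|\le\min\{|y|,|y'|\}+|y-hv|+|y'-hv| .
\]
So $\|\min\{|y|,|y'|\}\|_p\ge h\|v\|_p/2$. Lemma~\ref{l:overlap} gives $(h\|v\|_p/2)^p\le2\eps h$, and hence $\|v\|_p^p\le C\eps k^{1-p}$.

The other classes contain at most $k(Cm/t)^{2t}$ columns in total. We have $k\le n^{1/C_1}$ and $Cm/t\le2CC_1Q^{3P+1}\le Q^{3P+1+\log_2(2CC_1)}$. So this number is at most $n^{O(\log C_1)/C_1}\le\sqrt n$.
\end{proof}

\begin{prop}\label{p:second}
If $m<\gamma_0n$, then $\displaystyle m\ge c\,\frac k{\delta^2}\min\Big\{k,\frac{\delta n}k\Big\}^{p-1}\frac{\log n}{\log Q}$.
\end{prop}

\begin{proof}
If $n<Q^{C_1}$, this follows from Lemma~\ref{l:onerow}. If $m>Q^{3P}\log n$, it is immediate. Otherwise Lemma~\ref{l:pigeon} applies. As $n\ge2^{C_1}$, by~\eqref{e:solid} there are more than $\sqrt n$ solid columns. The $t$ heaviest entries of a solid column weigh at least $\min\{t\tau,1/16\}$. Hence
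\[
\min\{t\tau,1/16\}\le C\eps k^{1-p}.
\]
If the minimum is $t\tau$, then~\eqref{e:tau} gives $m\ge ck^pt/\eps^2$, as required. If it is $1/16$, then $k^{p-1}$ and $1/\eps$ are both $O(1)$. The bound then follows from~\eqref{e:packing}, since $n\ge k^2$.
\end{proof}

The same lemma bounds the column sparsity.

\begin{prop}\label{p:sparsity}
Suppose that $n\ge Q^{C_1}$, $m\le Q^{3P}\log n$, and $k^{p-1}/\delta$ exceeds a sufficiently large constant. Then all but at most $\sqrt n$ columns of $\Phi$ have at least $c\,k^{p-1}\log n/(\delta\log Q)$ non-zero entries.
\end{prop}

\begin{proof}
In a column with $d$ non-zero entries, the $t$ heaviest weigh at least $\min\{1,t/d\}$. Outside the exceptional set of Lemma~\ref{l:pigeon}, this is at most $C\eps k^{1-p}<1$.
\end{proof}

\section{The cost of small distortion}\label{s:delta}

It remains to prove the first term in Theorem~\ref{t:lower}, which matters when $p$ is close to $1$. We choose $h$ random columns and measure how much of each other column they cover. By Lemma~\ref{l:overlap}, at most $k$ columns can have weight $4\eps$ covered. On the other hand, we show that a constant fraction of the columns are covered to this extent with probability at least $\exp(-O(\eps^2m/k))$. This would be a Poisson tail estimate if the matrix were random. To prove it for an arbitrary matrix, we show that most small pieces of a typical column recur in many other columns.

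\begin{prop}\label{p:first}
We have $\displaystyle m\ge c\min\Big\{n,\ \frac k{\delta^2}\cdot\frac{\log(n/k)}{1+(\log Q)/k}\Big\}$.
\end{prop}

\begin{proof}
We use a large constant $\kappa\ge1$, and then small constants $\eps_0$ and $\gamma<\gamma_0$ that depend on $\kappa$. Within the two claims below, $c$ and $C$ do not depend on these three constants.

By~\eqref{e:packing} we may assume $\eps\le\eps_0$, and so $\eta\le1$ and $\eps\le1/256$. We may also assume $m\le\gamma n$. Set
\[
D=\frac2\tau\asymp\frac{\eps m}k,\qquad r=2\eps D\asymp\frac{\eps^2m}k,\qquad q=\frac{\kappa\eps}k\le1,\qquad y=qD=\frac{\kappa r}{2k}.
\]
Lemma~\ref{l:onerow} gives $r\ge c$. If $r>\gamma k\log n/\log Q$ we are done, so assume
\begin{equation}\label{e:rsmall}
r\le\gamma k\log n/\log Q .
\end{equation}
It suffices to show that $r=\Omega(\log(n/k))$.

{\bf Patterns.} If $w_{ji}\ge\tau$, let $u_{ji}\in\{1,2,4,\dots\}$ be the largest power of two not exceeding $w_{ji}/\tau$. Otherwise let $u_{ji}=0$. Every column has $\sum_ju_{ji}\le D$. By~\eqref{e:solid} there are at least $n/32$ solid columns, and each has $\sum_ju_{ji}\ge D/64$.

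A \emph{pattern} is a non-zero vector $z\in\mathbb Z_{\ge0}^m$. Column $i$ \emph{contains} $z$ if $z_j=u_{ji}$ for all $j\in\supp z$. Let $f(z)$ be the fraction of columns containing $z$, and put
\[
|z|=\sum_jz_j,\qquad \omega(z)=\prod_{j\in\supp z}(e^{qz_j}-1).
\]
For any column $i$ and any set $U$ of rows,
\begin{equation}\label{e:gen}
1+\sum_{\substack{z\text{ contained in }i\\ \supp z\subset U}}\omega(z)=\exp\Big(q\sum_{j\in U}u_{ji}\Big).
\end{equation}
Let $H=C_2\kappa$, where $C_2$ is a large constant depending only on $P$. Call $z$ \emph{rare} if
\[
f(z)<2\omega(z)H^{-|z|}\qquad\text{or}\qquad f(z)\le1/n .
\]
Finally, let $\xi=e^{y/256}-1\ge y/256$.

\begin{claim}\label{cl:rare}
We have $\sum_{z\ \mathrm{rare}}f(z)\omega(z)\le\xi/64$.
\end{claim}

\begin{proof}
Let $t=\lceil C_3y\rceil$, where $C_3$ is a large absolute constant. We cover the rare patterns with $f(z)>0$ by three families, and bound the contribution of each by $\xi/192$.

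(i) \emph{Patterns with $f(z)<2\omega(z)H^{-|z|}$.} Since $q\le1$, we have $e^{qa}-1\le qe^a$ for $a\ge0$. The contribution is therefore at most
\[
2\sum_z\omega(z)^2H^{-|z|}\le2\Big[\Big(1+q^2\sum_{a\ge1}(e^2/H)^a\Big)^m-1\Big]\le2\big[\exp(2e^2q^2m/H)-1\big].
\]
Here $q^2m=y\cdot qm/D\le C\kappa y$. For large $C_2$ the exponent is at most $y/(256\cdot384)$, and convexity gives the bound $2\xi/384$.

(ii) \emph{Patterns with $|\supp z|>t$.} Fix a column $i$, and expand $\exp(\sum_jqu_{ji})$ as a power series in the variables $qu_{ji}$. If $i$ contains $z$, then $\omega(z)$ is the sum of the monomials involving exactly the variables in $\supp z$. These monomials have degree greater than $t$. So the sum of $\omega(z)$ over such patterns in column $i$ is at most
\[
\sum_{s>t}\frac{y^s}{s!}\le y\sum_{s\ge t}\frac{y^s}{s!}\le y\sum_{s\ge1}(e/C_3)^s\le\frac{\xi}{192}.
\]
Averaging over $i$ bounds the contribution.

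(iii) \emph{Patterns with $|\supp z|\le t$ and $f(z)=1/n$.} Suppose first that $t=1$, so that $y\le1$. Then $z$ has one non-zero entry $z_j$, a power of two not exceeding $D$, and $\omega(z)\le2qz_j$. The contribution is at most $4qDm/n\le4\gamma y$.

Now suppose that $t\ge2$. Then $y>1/C_3$ and $y\le t\le2C_3y$. For small $\eps_0$ we have $t\le D\le m$. The patterns in question satisfy $|z|\le D$ and $\omega(z)\le e^y$, and their number is at most
\[
\sum_{s\le t}\binom ms\binom{\lfloor D\rfloor}{s}\le(em/t)^{2t}.
\]
Also $m/t\le m/y\le Ck^2/\eps^2\le CQ^2$. By~\eqref{e:rsmall},
\[
e^y(em/t)^{2t}\le Q^{Cy}\le n^{C\kappa\gamma}\le\sqrt n .
\]
Since $n\ge1/\gamma$, the contribution is at most $n^{-1/2}\le\sqrt\gamma\le C_3\sqrt\gamma\,y$. In both cases it is at most $\xi/192$ for small $\gamma$.
\end{proof}

Call a column \emph{good} if it is solid and the sum of $\omega(z)$ over the rare patterns it contains is at most $\xi$. By Claim~\ref{cl:rare} and Markov's inequality, at least $n/32-n/64=n/64$ columns are good.

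{\bf Covering a column.} Choose $i_1,\dots,i_h$ independently and uniformly from $[n]$. Say that a column $i'$ \emph{matches} column $i$ in row $j$ if $i'\ne i$ and $u_{ji'}=u_{ji}>0$. Let $Z_l(i)$ be the sum of $u_{ji}$ over the rows $j$ in which at least one of $i_1,\dots,i_l$ matches $i$. Put $F=H+1$.

\begin{claim}\label{cl:cover}
If column $i$ is good, then $\Pr[Z_h(i)\ge r]\ge cF^{-2r}$.
\end{claim}

\begin{proof}
Write $Z_l=Z_l(i)$. Two distinct columns have overlap at most $2\eps$, so $Z_{l+1}-Z_l\le2\eps/\tau=r/2$.

Condition on $i_1,\dots,i_l$ and suppose that $Z_l<r$. The set $U$ of rows not yet matched satisfies $\sum_{j\in U}u_{ji}\ge D/64-r\ge D/128$. We have $F^a\ge1+H^a$ for $a\ge1$. Multiplying over the newly matched rows gives
\[
F^{Z_{l+1}-Z_l}\ge1+\sum_zH^{|z|}\,\mathbf 1[i_{l+1}\ne i\text{ and }i_{l+1}\text{ contains }z],
\]
where $z$ runs over the patterns contained in $i$ and supported in $U$. If $z$ is not rare, the indicator has expectation $f(z)-1/n\ge f(z)/2\ge\omega(z)H^{-|z|}$. By~\eqref{e:gen},
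\[
\E\big[F^{Z_{l+1}-Z_l}\mid i_1,\dots,i_l\big]\ge e^{y/128}-\xi=(1+\xi)^2-\xi\ge e^{y/256}.
\]
So the process $F^{Z_l}e^{-ly/256}$, stopped as soon as $Z_l\ge r$, is a submartingale starting at $1$. The stopped value of $Z_l$ never exceeds $2r$. Therefore
\[
1\le F^{2r}\Pr[Z_h\ge r]+F^re^{-hy/256}.
\]
Now $hy\ge\kappa r/6$. Choose $\kappa$ so large that $\kappa/1536\ge1+\log(C_2\kappa+1)=1+\log F$. The last term is then at most $e^{-r}$, and the claim follows from $r\ge c$.
\end{proof}

For every outcome, at most $k$ columns have $Z_h(i)\ge r$. Otherwise there would be a set $S'$ of $h$ such columns disjoint from $S=\{i_1,\dots,i_h\}$. Adding the columns of $S'$ to $S$ one at a time shows that the columns in $S\cup S'$ have overlap at least
\[
\sum_{i\in S'}\sum_j\min\Big\{w_{ji},\ \max_{i'\in S}w_{ji'}\Big\}\ge hr\tau=4\eps h .
\]
This contradicts Lemma~\ref{l:overlap}, since $|S\cup S'|\le2h\le k$.

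Taking expectations and using Claim~\ref{cl:cover}, we obtain $(n/64)\,cF^{-2r}\le k$. Thus $2r\log F\ge\log(n/k)-C$. Since $n/k\ge n/m\ge1/\gamma$, for small $\gamma$ this gives $r\ge\log(n/k)/(4\log F)$.
\end{proof}

Theorem~\ref{t:lower} follows from Propositions~\ref{p:second} and~\ref{p:first}.

\begin{proof}[Proof of Corollaries~\ref{c:tight} and~\ref{c:threshold}]
The upper bounds come from Theorem~\ref{t:upper} and the identity matrix. In cases (a) and (b) we have $\log Q\asymp\log k\le k$. If $\delta\ge1/P$ or $n\ge k^2/\delta$, then $\min\{k,\delta n/k\}\ge cK$, and Theorem~\ref{t:lower} gives the matching bound. If $p>2$ and $n<k^2/\delta$, it gives $m\ge cn$, because
\[
\frac k{\delta^2}\big(1+(\delta n/k)^{p-1}\big)\ge\frac n\delta\ge\frac nP .
\]
In case (c) we have $\log Q=O(k)$ and $\Lambda=O(\log(n/k))$, so the first term in Theorem~\ref{t:lower} suffices.

For Corollary~\ref{c:threshold}, note that $\log n/\log k\asymp\log(n/k)/\log K$, as one checks separately for $k\le\sqrt n$ and $k\ge\sqrt n$. So $\Lambda\asymp(1+K^{p-1}/\log K)\log(n/k)$. Also, $n=O(k\log(n/k))$ only when $K=O(1)$. By case (a), $O(k\log(n/k))$ rows suffice exactly when $K^{p-1}=O(\log K)$, which is the stated condition.
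\end{proof}

\section{Conclusion}

For $p$ bounded away from $2$ and any fixed distortion, adjacency matrices of sparse graphs are optimal restricted isometries in $\ell_p$: signs and real weights save at most a constant factor in the number of rows. The same holds for vanishing distortion in the ranges of Corollary~\ref{c:tight}.

Some cases remain open. For $1<p<2$, $n<k^2/\delta$ and $k^{-O(1)}\le\delta=o(1)$, our bounds may differ by a factor of up to $O(\delta^{1-p})$. They can also differ when $\delta$ is superpolynomially small in $k$, or superexponentially small if $p=1$. Our lower bound does not describe the transition as $p\to2$. Finally, Proposition~\ref{p:random} is probabilistic, and we do not have an explicit construction with the same parameters.

\end{document}
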